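# The sharp bending bound for pleated planes and quasi-Fuchsian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a hyperbolic plane bent along a measured lamination is embedded in $\mathbb H^3$ if every open geodesic arc of length $L$ carries bending at most $2\arcsin\tanh(L/2)$. Below this threshold the embedding is bi-Lipschitz, and we find the best constant. The threshold is optimal for every $L$, as conjectured by Bridgeman, Canary and Yarmola. It extends the Parker–Parkkonen bound for bending a punctured torus along a closed geodesic to arbitrary laminations on surfaces of finite area. It also enlarges their region for the punctured torus itself.

## 0 Introduction

This paper concerns how far a Fuchsian group can be bent while remaining quasi-Fuchsian. Let $X=\mathbb H^2/\Gamma$ be a hyperbolic surface of finite area and let $\mu$ be a measured geodesic lamination on $X$. Bending $\mathbb H^2$ along the lift of $\mu$ gives a map $P_\mu\colon\mathbb H^2\to\mathbb H^3$, called a *pleated plane*, and deforms $\Gamma$ to a subgroup $G$ of $\mathrm{PSL}(2,\mathbb C)$. A discrete group is *quasi-Fuchsian* if its limit set is a Jordan curve and it preserves both complementary discs. The boundary of the convex hull $C(G)$ of the limit set is itself bent along a lamination, the *pleating locus*.

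Parker and Parkkonen [10] answered the question explicitly when $X$ is a punctured torus and $\mu$ is carried by a simple closed geodesic $\gamma$ of length $2\lambda$. Their Theorem 4.1 says that the group with complex Fenchel–Nielsen twist $\tau$ is quasi-Fuchsian if
$$|\operatorname{Im}\tau|<\theta_0=2\arccos(\tanh\lambda).$$
Their Theorem 4.2 identifies $\gamma$ as the pleating locus on one side. The proof of the bound uses Maskit's combination theorem and depends on the lifts of $\gamma$ being isolated. The least distance $L$ between two lifts satisfies $\cosh(L/2)=\coth\lambda$, and in terms of this distance $\theta_0$ is
$$\Theta(L)=2\arcsin\bigl(\tanh(L/2)\bigr).$$

For a general lamination one uses the *$L$-roundness* $\|\mu\|_L$, the supremum of the bending carried by an open geodesic arc of length $L$. Epstein, Marden and Markovic [7] proved that $P_\mu$ is a bi-Lipschitz embedding when $\|\mu\|_1\le0.73$. Building on unpublished work of Epstein and Jerrard, Bridgeman, Canary and Yarmola [2, Theorem 4.1] reached the same conclusion when $\|\mu\|_L<B(L)$, for an implicitly defined function $B$ with $B(1)\approx0.948$. In Section 4 of that paper they conjecture that the optimal bound is $\Theta(L)$, for which $\Theta(1)\approx0.9608$. Their bound is the best we know of in the literature, and is the one quoted in the recent paper [1].

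Our main result, Theorem 3.1, proves this conjecture. If $\|\mu\|_L\le\Theta(L)$ then $P_\mu$ is a proper embedding. If $\|\mu\|_L\le\theta<\Theta(L)$ then
$$d(P_\mu x,P_\mu y)\ \ge\ \min\Bigl\{\frac{\ell}{L},\,\cos\frac\theta2\Bigr\}\,d(x,y),\qquad\text{where}\quad\cosh\frac\ell2=\cosh\frac L2\cos\frac\theta2 .$$
Both the threshold and the constant are best possible. In Section 4 we deduce that the Parker–Parkkonen bound, written as $\|\mu\|_L<\Theta(L)$, holds for every lamination on every surface of finite area. In Section 5 we return to the punctured torus and obtain a larger region than the strip $|\operatorname{Im}\tau|<\theta_0$. At a half twist, and for large $\lambda$, the permitted angle rises from about $4e^{-\lambda}$ to about $2e^{-\lambda/2}$, which is asymptotically exact.

As in [7] and [2], we follow the angle between a bent geodesic and the direction away from its initial point. This angle decays between bends and jumps at them. The argument of [2] compares its values at the two ends of an arc of length $L$. Our new step is to integrate over such an arc and let the arc slide. A convexity inequality shows that this integral cannot cross the value it takes on a regular polygon, and this in turn bounds the angle.

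## 1 Roundness and regular polygons

In this section we fix notation and describe the examples that will prove to be extremal.

Transverse measures are real valued and may change sign, so bending in both directions is allowed. We write $\|\mu\|_L$ for the supremum of the total variation $|\mu|(\alpha)$ over open transverse geodesic arcs $\alpha$ of length $L$.

We use the following description of $P_\mu$, due to Epstein and Marden [6, Chapter 3]. Cut the interior of a transverse geodesic segment $\alpha$ into finitely many disjoint subarcs of length at most $\delta$. Replace the leaves crossing each subarc by one of them, weighted by the mass of the subarc. Bending along these finitely many leaves sends $\alpha$ to a piecewise geodesic $c_\delta$. After normalising by isometries, $c_\delta$ converges uniformly to $P_\mu\circ\alpha$ as $\delta\to0$. In particular $P_\mu$ is $1$-Lipschitz.

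We need three functions on hyperbolic space: the distance $\rho$ from a point, a Busemann function $b$, and the signed distance $h$ from a plane. Along a unit speed geodesic each of $\cosh\rho$, $e^b$ and $\sinh h$ satisfies $y''=y$. Let $\phi\in[0,\pi]$ be the angle between the geodesic and the gradient of the function in question. The derivative of the function is $\cos\phi$, and in the three cases we have respectively
$$\phi'=-\coth\rho\,\sin\phi,\qquad\phi'=-\sin\phi,\qquad\phi'=-\tanh h\,\sin\phi.\tag{1.1}$$
The first equation is Lemma 4.4 of [7].

The threshold satisfies $\cos(\Theta(L)/2)=\operatorname{sech}(L/2)$ and $\tan(\Theta(L)/2)=\sinh(L/2)$. For $0<\theta<\Theta(L)$ define $\ell>0$, $\sigma\in(\theta/2,\pi/2)$ and $\phi_\pm\in(0,\pi)$ by
$$\cosh\frac\ell2=\cosh\frac L2\cos\frac\theta2,\qquad\sin\sigma=\sin\frac\theta2\coth\frac L2,\qquad\phi_\pm=\sigma\pm\frac\theta2.\tag{1.2}$$
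These depend continuously on $(L,\theta)$. We write $\ell(L,\theta)$ and $\phi_+(L,\theta)$ when the parameters matter.

**Lemma 1.1** *We have*
$$\int_{\phi_-}^{\phi_+}\csc y\,dy=L,\qquad\int_{\phi_-}^{\phi_+}\cot y\,dy=\ell.$$

**Proof** The first identity follows from
$$\frac{\tan(\phi_+/2)}{\tan(\phi_-/2)}=\frac{\sin\sigma+\sin(\theta/2)}{\sin\sigma-\sin(\theta/2)}=e^L.$$
For the second, note that
$$\sin\phi_++\sin\phi_-=2\sin\sigma\cos(\theta/2),\qquad\sin\phi_+\sin\phi_-=\sin^2\sigma\operatorname{sech}^2(L/2).$$
Since $\sin\phi_+>\sin\phi_-$, these give $\sin\phi_+/\sin\phi_-=e^\ell$. $\square$

Now take leaves orthogonal to a fixed geodesic, spaced $L$ apart, each of weight $\theta\in(0,\pi)$. This lamination has $L$-roundness $\theta$. Bending sends the fixed geodesic to a planar regular polygon $c\colon\mathbb R\to\mathbb H^2$ with vertices $c(nL)$ and exterior angles $\theta$. The case $\theta=\Theta(L)$ is the horocyclic example of [7] and [2].

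**Proposition 1.2** *The polygon $c$ has the following properties.*

(i) *If $\theta<\Theta(L)$ then $d(c(0),c(nL))/n\to\ell$. The angle at $c(nL)$ between the outgoing side and the direction away from $c(0)$ tends to $\phi_+$.*

(ii) *If $\theta=\Theta(L)$ then $d(c(0),c(nL))/n\to0$.*

(iii) *If $\theta>\Theta(L)$ then $c$ is not injective.*

*In all cases $d(c(-r),c(r))/2r\to\cos(\theta/2)$ as $r\to0$.*

**Proof** The last statement is Euclidean trigonometry. Let $A$ be the orientation preserving isometry of $\mathbb H^2$ that advances $c$ by one side. It is the product of a translation by $L$ and a rotation by $\theta$ about a point of the translation axis. Its trace is therefore $2\cosh(L/2)\cos(\theta/2)$.

In case (ii), $A$ is parabolic and the claim follows.

In case (iii), $A$ is a rotation, and not a half turn. In polar coordinates about its centre, $c$ is a graph $r=f(\omega)$, $\omega\in\mathbb R$, with $f$ continuous and periodic. The function $f(\omega+2\pi)-f(\omega)$ has mean zero over a period, so it vanishes somewhere.

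For (i), let $b$ be a Busemann function centred at $\xi$, and start a side at angle $\phi_+$ to $\nabla b$. By (1.1) and Lemma 1.1, after length $L$ the angle is $\phi_-$ and $b$ has increased by $\ell$. Turning through $\theta$ restores the angle $\phi_+$, so repeating this produces a copy of $c$. Hence $A$ has translation length $\ell$ and repelling fixed point $\xi$. The claim about angles follows because $A^{-n}c(0)\to\xi$. $\square$

## 2 The angle estimate

This section contains the main step, which is a statement about a function of one variable.

Fix $L>0$ and $0<\theta<\Theta(L)$. Let $\nu$ be a finite sum of positive point masses in $(0,\infty)$ such that
$$\nu\bigl((s-L,s]\bigr)\le\theta\qquad\text{for every }s\in\mathbb R.$$
Let $\psi\colon\mathbb R\to\mathbb R$ be the right continuous function that vanishes on $(-\infty,0]$, satisfies $\psi'=-\sin\psi$ away from the atoms, and jumps up by $\nu(\{s\})$ at each atom $s$. Then $\psi\ge0$, and for $u\le s$ we have
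$$\psi(s)-\psi(u)=\nu\bigl((u,s]\bigr)-\int_u^s\sin\psi.\tag{2.1}$$

**Proposition 2.1** *For every $s$,*
$$\psi(s)\le\phi_+\qquad\text{and}\qquad\int_{s-L}^s\cos\psi\ \ge\ \ell.$$

Put
$$Q(s)=\int_{s-L}^s\sin^2(\psi/2),\qquad q=\frac{L-\ell}{2}<\frac L2 .$$
The second inequality of the proposition says that $Q\le q$. By Lemma 1.1,
$$q=\frac12\int_{\phi_-}^{\phi_+}\tan\frac y2\,dy,\qquad L-q=\frac12\int_{\phi_-}^{\phi_+}\cot\frac y2\,dy.\tag{2.2}$$

We divide the proof into four lemmas. The first is an instance of the classical cut criterion for convex inequalities (compare [9]).

**Lemma 2.2** *Let $m<M$, and let $N$ be a measure on $[m,M]$ of total mass $\theta$ that dominates Lebesgue measure there. Let $z$ be its barycentre and put $J=[z-\theta/2,z+\theta/2]$. Then $[m,M]\subset J$, and every continuous convex function $f$ on $J$ satisfies*
$$\int f\,dN\le\int_Jf(y)\,dy.$$

**Proof** Put $w=M-m$. The excess of $N$ over Lebesgue measure has mass $\theta-w$ and lies in $[m,M]$. Therefore
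$$\theta z\le w(m+w/2)+(\theta-w)(m+w)=\theta m+\theta w-w^2/2\le\theta m+\theta^2/2 .$$
So $z-\theta/2\le m$, and by symmetry $z+\theta/2\ge M$.

The measure $N$ and Lebesgue measure on $J$ have the same mass and barycentre. We may therefore subtract an affine function from $f$ and assume that $f(m)=f(M)=0$. Then $f\le0$ on $[m,M]$ and $f\ge0$ on the rest of $J$. Hence $\int f\,dN\le\int_m^Mf\le\int_Jf$. $\square$

**Lemma 2.3** *Suppose that $\psi<\pi$ on $[s-L,s]$ and that $\psi(s)\ge\psi(s-L)$. Then either $Q(s)\le q$ or $Q(s)\ge L-q$.*

**Proof** We may assume that $\psi$ is not identically zero on $[s-L,s]$. Its infimum $m$ and supremum $M$ there satisfy $0\le m<M<\pi$.

Let $N$ be the sum of two measures on $[m,M]$. The first is the image under $\psi$ of the measure $\sin\psi(u)\,du$ on $[s-L,s]$. The second is Lebesgue measure on $[\psi(s-L),\psi(s)]$. By (2.1), the mass of $N$ is $\nu((s-L,s])\le\theta$.

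We claim that $N$ dominates Lebesgue measure on $[m,M]$. Between consecutive atoms $|\psi'|=\sin\psi$, so each such interval contributes Lebesgue measure on the range of values through which $\psi$ descends. All jumps of $\psi$ are upward. Thus $\psi$ descends continuously through every level in $(m,\psi(s-L))$ and through every level in $(\psi(s),M)$. The remaining levels are covered by the second measure. This proves the claim.

Add a point mass at $m$, if necessary, to make the mass of $N$ exactly $\theta$. Let $z$ and $J$ be as in Lemma 2.2. For every continuous convex $f\ge0$ on $J$ we obtain
$$\int_{s-L}^sf(\psi)\sin\psi\ \le\ \int f\,dN\ \le\ \int_Jf(y)\,dy.\tag{2.3}$$
There are three cases.

Suppose first that $z\le\sigma$. Take $f(y)=\frac12\max\{0,\tan(y/2)\}$, which is convex and non-decreasing on $(-\pi,\pi)$. The left side of (2.3) is $Q(s)$. Moving $J$ to the right until it becomes $[\phi_-,\phi_+]$ does not decrease the right side. So $Q(s)\le q$ by (2.2).

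In the other two cases $z>\sigma$, so $m\ge z-\theta/2>0$.

Suppose that $z\ge\pi-\sigma$. Take $f(y)=\frac12\max\{0,\cot(y/2)\}$, which is convex and non-increasing on $(0,2\pi)$. The left side of (2.3) is $L-Q(s)$. Moving $J$ to the left until it becomes $[\pi-\phi_+,\pi-\phi_-]$ shows that the right side is at most $q$. So $Q(s)\ge L-q$.

Finally, suppose that $\sigma<z<\pi-\sigma$. Then $J\subset(0,\pi)$ and we may take $f=\csc$. The left side of (2.3) is $L$. The right side is a strictly convex function of $z$, and by Lemma 1.1 it equals $L$ at $z=\sigma$ and at $z=\pi-\sigma$. It is therefore less than $L$, so this case cannot occur. $\square$

**Lemma 2.4** *If $\psi\le\phi_+$ on $(-\infty,T)$ then $Q\le q$ on $(-\infty,T]$.*

**Proof** The function $Q$ is continuous and vanishes on $(-\infty,0]$. If the lemma fails, there is an interval $(s_1,s_2)\subset(-\infty,T)$ on which $q<Q<L-q$, with $Q(s_1)=q$. By Lemma 2.3 we have $\psi(s)<\psi(s-L)$ throughout this interval. Thus, except at finitely many of its points,
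$$Q'(s)=\sin^2\bigl(\psi(s)/2\bigr)-\sin^2\bigl(\psi(s-L)/2\bigr)<0.$$
This is incompatible with $Q>Q(s_1)$ on $(s_1,s_2)$. $\square$

**Lemma 2.5** *If $\psi\le\phi_+$ on $(-\infty,T)$ and $\psi(T)>\phi_+$, then $Q(T)>q$.*

**Proof** For $u\in[T-L,T]$ put
$$g(u)=\phi_-+\int_u^T\sin\psi.$$
For $T-L\le u<T$, equation (2.1) gives
$$\psi(u)=\psi(T)-\nu\bigl((u,T]\bigr)+\int_u^T\sin\psi\ >\ \phi_+-\theta+\int_u^T\sin\psi=g(u).$$
So $\phi_-\le g<\psi\le\phi_+$ on $[T-L,T)$. Since $g'=-\sin\psi$ almost everywhere, we obtain
$$L-Q(T)=\frac12\int_{T-L}^T\cot\frac\psi2\,\sin\psi\ \le\ \frac12\int_{T-L}^T\cot\frac g2\,(-g')=\frac12\int_{\phi_-}^{g(T-L)}\cot\frac y2\,dy .$$
As $g(T-L)<\phi_+$, the last expression is less than $L-q$ by (2.2). $\square$

**Proof of Proposition 2.1** While $\psi\le\phi_+$, it can increase only at the finitely many atoms. So if $\psi$ ever exceeds $\phi_+$, there is a first time $T$ at which it does. Lemmas 2.4 and 2.5 then contradict each other. Hence $\psi\le\phi_+$ everywhere, and Lemma 2.4 gives $Q\le q$ everywhere. $\square$

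## 3 Pleated planes

We now apply the angle estimate to the images of geodesics under $P_\mu$.

**Theorem 3.1** *Let $L>0$ and $0<\theta\le\Theta(L)$. Let $\mu$ be a measured lamination on $\mathbb H^2$ with $\|\mu\|_L\le\theta$.*

(i) *The pleated plane $P_\mu$ is a proper embedding.*

(ii) *Suppose that $\theta<\Theta(L)$. If $d(x,y)=nL+r$, with $n\ge0$ an integer and $0\le r\le L$, then*
$$d(P_\mu x,P_\mu y)\ge n\ell+r\cos(\theta/2).$$
*In particular, with $\kappa=\min\{\ell/L,\cos(\theta/2)\}$,*
$$\kappa\,d(x,y)\le d(P_\mu x,P_\mu y)\le d(x,y)\qquad\text{for all }x,y\in\mathbb H^2.$$

(iii) *Suppose that $\theta<\Theta(L)$. For every unit speed geodesic ray $\alpha$, the function $\rho(s)=d(P_\mu\alpha(0),P_\mu\alpha(s))$ satisfies $\rho'\ge\cos\phi_+$ almost everywhere.*

*These statements are sharp for every $L$. Part (i) fails for every $\theta>\Theta(L)$, and $P_\mu$ need not be bi-Lipschitz when $\theta=\Theta(L)$. For each $\theta<\Theta(L)$, the constant $\kappa$ cannot be increased and $\phi_+$ cannot be decreased.*

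We begin with piecewise geodesics. Let $c\colon[0,T]\to\mathbb H^3$ have unit speed and finitely many vertices, and put $\rho(s)=d(c(0),c(s))$. We write $\|c\|_L\le\theta$ if the exterior angles at the vertices in any half-open interval of length $L$ add up to at most $\theta$. The first lemma is a standard chord estimate of Schur type.

**Lemma 3.2** *If $\|c\|_L\le\theta<\pi$ then $\rho(r)\ge r\cos(\theta/2)$ for $0\le r\le\min\{L,T\}$.*

**Proof** The total turning of $c$ on $(0,r)$ is at most $\theta$. Choose $s_0\in[0,r]$ and a unit vector $v$ at $c(s_0)$ that divide the turning into two parts, each at most $\theta/2$. If $s_0$ is a vertex, $v$ is taken on the shortest arc between the two tangent vectors there. Let $h$ be the signed distance from the plane through $c(s_0)$ orthogonal to $v$, with $\nabla h=v$ at $c(s_0)$.

Follow $c$ forward from $s_0$. While $h\ge0$, the angle between $c'$ and $\nabla h$ does not increase along the sides, by (1.1). It therefore stays at most $\theta/2$. So $h'\ge\cos(\theta/2)>0$, and $h$ remains non-negative. This gives $h(c(r))\ge(r-s_0)\cos(\theta/2)$. Following $c$ backward gives $h(c(0))\le-s_0\cos(\theta/2)$ in the same way. Since $h$ is $1$-Lipschitz, the lemma follows. $\square$

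The parameter $k$ in the next lemma is needed only for the critical case $\theta=\Theta(L)$.

**Lemma 3.3** *Suppose that $\|c\|_L\le\theta$. Let $k\ge1$ satisfy $0<\theta<\Theta(kL)$ and $k\tanh\rho<1$ on $[0,T]$. Then*
$$\rho(s+L)-\rho(s)\ge\ell(kL,\theta)/k\qquad(0\le s\le T-L),\tag{3.1}$$
$$\rho(s')-\rho(s)\ge(s'-s)\cos\phi_+(kL,\theta)\qquad(0\le s\le s'\le T).\tag{3.2}$$

**Proof** Let $T_0\le T$ be maximal such that $\rho>0$ on $(0,T_0)$. On this interval let $\phi(s)$ be the angle between the forward tangent of $c$ and the direction away from $c(0)$. It vanishes on the first side. At a vertex it increases by at most the exterior angle. Along the sides it satisfies $\phi'\le-k\sin\phi$, by (1.1).

For each vertex $s_j$, place at $ks_j$ a point mass equal to the exterior angle. The resulting measure satisfies the hypothesis of Section 2 with parameters $(kL,\theta)$. Let $\psi$ be the associated function. On each side $s\mapsto\psi(ks)$ solves $y'=-k\sin y$. Comparing solutions one side at a time gives $\phi(s)\le\psi(ks)$.

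By Proposition 2.1 we have $\psi\le\phi_+(kL,\theta)<\pi$. Therefore
$$\rho'(s)=\cos\phi(s)\ge\cos\psi(ks)$$
away from the vertices. Integrating, and using both parts of Proposition 2.1, proves (3.1) and (3.2) on $[0,T_0]$.

Finally write $T_0=nL+r$ with $0<r\le L$. Then $\rho(T_0)\ge\rho(r)>0$ by (3.1) and Lemma 3.2. So $T_0=T$. $\square$

**Lemma 3.4** *Lemmas 3.2 and 3.3 remain true for $c=P_\mu\circ\alpha$, where $\alpha\colon[0,T]\to\mathbb H^2$ is a unit speed geodesic, if the hypothesis $\|c\|_L\le\theta$ is replaced by $\|\mu\|_L\le\theta$.*

**Proof** If $\alpha$ lies in a leaf then $c$ is a geodesic and there is nothing to prove. Otherwise let $c_\delta$ be the approximations of Section 1, and put $L_\delta=L-3\delta$.

A rotation through an angle $\beta$ moves every unit vector through an angle at most $|\beta|$. So the exterior angle of $c_\delta$ at a vertex is at most the $|\mu|$-mass of the corresponding subarc. The subarcs whose chosen leaves cross a given interval of length $L_\delta$ all lie in one open arc of length $L$. Hence $\|c_\delta\|_{L_\delta}\le\theta$.

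The hypotheses on $k$ are strict inequalities and $c_\delta\to c$ uniformly. They therefore hold for $c_\delta$ and $L_\delta$ when $\delta$ is small. Apply the two lemmas to $c_\delta$ and let $\delta\to0$, using the continuity of $\rho$, $\ell$ and $\phi_+$. $\square$

**Proof of Theorem 3.1** Fix a unit speed geodesic ray $\alpha$ and let $\rho$ be as in (iii). By Lemma 3.4 we may use Lemmas 3.2 and 3.3 on any initial segment of $\alpha$.

If $\theta<\Theta(L)$, take $k=1$. Applying (3.1) $n$ times and then Lemma 3.2 gives (ii). Part (iii) follows from (3.2).

For (i) we may assume that $\theta=\Theta(L)$, so that $\theta<\Theta(kL)$ for every $k>1$. On any bounded interval we have $k\tanh\rho<1$ for $k>1$ close enough to $1$. So (3.1) gives
$$\rho(s+L)\ge\rho(s)\qquad\text{for all }s\ge0.\tag{3.3}$$
Together with Lemma 3.2, this shows that $\rho(s)>0$ for all $s>0$. Thus $P_\mu$ is injective.

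Given $R>0$, choose $k>1$ with $k\tanh R<1$, and then an integer $n$ with $n\,\ell(kL,\theta)/k>R$. If $\rho\le R$ on $[0,nL]$, then (3.1) gives $\rho(nL)>R$, which is absurd. So $\rho(s_0)>R$ for some $s_0\le nL$. Since $\rho$ is $1$-Lipschitz, (3.3) now gives $\rho(s)>R-L$ for all $s\ge nL$. The integer $n$ does not depend on the ray, so $P_\mu$ is proper. This proves (i).

All the sharpness statements follow from Proposition 1.2. $\square$

**Remarks 3.5** (a) A bi-Lipschitz embedding $\mathbb H^2\to\mathbb H^3$ extends continuously to the circle at infinity and maps it onto a quasicircle. So Theorem 4.1 of [2] holds in full with $\Theta(L)$ in place of $B(L)$.

(b) The gain over [2] is greatest for large $L$. The function $B$, called $G$ there, has the form $B(L)=L\sin y$ with $0<y<\pi-B(L)$. This forces $\pi-B(L)>\pi/(L+1)$, whereas $\pi-\Theta(L)\sim4e^{-L/2}$.

(c) By (1.2), $\phi_+<\pi/2$ exactly when $\theta<\arcsin(\tanh L)$, which is about $0.866$ for $L=1$. In this range $\rho$ increases at a definite rate along every ray. Bridgeman, Canary and Sambarino [1] control the same angle, for applications to entropy and affine actions, under a roundness bound that is about $0.739$ for $L=1$.

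## 4 Quake-bends

In this section we pass from planes to groups. Let $X=\mathbb H^2/\Gamma$ be an oriented hyperbolic surface of finite area, and let $\mu$ be a compactly supported measured lamination on $X$. We also write $\mu$ for its lift to $\mathbb H^2$. The map $P_\mu$ is equivariant with respect to a homomorphism $\chi\colon\Gamma\to\mathrm{PSL}(2,\mathbb C)$; see [6]. Put $G=\chi(\Gamma)$.

**Theorem 4.1** *If $\|\mu\|_L\le\Theta(L)$ for some $L>0$, then $\chi$ is faithful and $G$ is discrete. If $0<\theta=\|\mu\|_L<\Theta(L)$, then in addition the following hold.*

(i) *The group $G$ is quasi-Fuchsian.*

(ii) *The translation length of $\chi(g)$ lies between $\ell(L,\theta)/L$ times that of $g$ and that of $g$, for every $g\in\Gamma$.*

(iii) *If $\mu$ has constant sign, then $P_\mu(\mathbb H^2)$ is a component of $\partial C(G)$. Its pleating locus is the support of $\mu$.*

**Proof** The group $\Gamma$ acts freely and properly discontinuously on $\mathbb H^2$, and $P_\mu$ is an equivariant proper embedding by Theorem 3.1(i). This proves the first assertion.

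When $\theta<\Theta(L)$, the map $P_\mu$ is bi-Lipschitz. It therefore induces an equivariant embedding of $\partial\mathbb H^2$ in the Riemann sphere [3, Theorem III.H.3.9]. The image is a Jordan curve and is the limit set of $G$. Each element of $G$ preserves the orientation of this curve and that of the sphere, so it preserves both complementary discs. This proves (i).

The translation length of $\chi(g)$ is $\lim_{n\to\infty}d(P_\mu x,P_\mu g^nx)/n$. So (ii) follows from Theorem 3.1(ii).

For (iii), the properly embedded plane $P_\mu(\mathbb H^2)$ separates $\mathbb H^3$ into two components. Since $\mu$ has constant sign, the closure $K$ of one of them is locally convex. A closed, connected, locally convex subset of $\mathbb H^3$ is convex [5, Section I.1.3]. As $K$ is $G$-invariant, it contains $C(G)$.

On the other hand, the image of each leaf and of each flat piece is the convex hull of a set of limit points. Hence $P_\mu(\mathbb H^2)\subset C(G)\cap\partial K\subset\partial C(G)$. Since $\mu\ne0$, the set $C(G)$ has interior and $\partial C(G)$ is a surface. The subset $P_\mu(\mathbb H^2)$ is closed and connected, and it is open by invariance of domain. It is therefore a component. $\square$

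The *quake-bend* along $\mu$ with parameter $\tau=t+i\theta$ consists of the earthquake along $t\mu$, which produces a surface $X_t$, followed by bending along $\theta\mu$. By Theorem 4.1 the resulting group is quasi-Fuchsian whenever
$$|\theta|<\sup_{L>0}\ \frac{\Theta(L)}{\|\mu\|_L},$$
where the roundness is measured on $X_t$. For closed geodesics the collar lemma gives a bound that is independent of the twist.

**Corollary 4.2** *Let $\gamma_1,\dots,\gamma_m$ be disjoint simple closed geodesics on $X$, each of length at most $2\lambda$. Perform a quake-bend with parameter $\tau_j$ along each $\gamma_j$. If $|\operatorname{Im}\tau_j|<2\arccos(\tanh\lambda)$ for all $j$, then the resulting group is quasi-Fuchsian.*

**Proof** The real twists do not change the lengths of the $\gamma_j$. Define $L$ by $\cosh(L/2)=\coth\lambda$. By the collar lemma [4, Chapter 4], distinct lifts of these geodesics to the universal cover of the twisted surface are at least $L$ apart. An open arc of length $L$ therefore crosses at most one of them. So the bending lamination has $L$-roundness $\max_j|\operatorname{Im}\tau_j|$. Finally $\cos(\Theta(L)/2)=\operatorname{sech}(L/2)=\tanh\lambda$, and Theorem 4.1 applies. $\square$

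When $X$ is a punctured torus, Corollary 4.2 is Theorem 4.1 of [10].

## 5 $\lambda$-slices

In this section we improve the bound for the punctured torus itself, by using arcs that cross two lifts of the bending curve. In the normalisation of [10], the group $G(\lambda,\tau)$ is generated by
$$S=\begin{pmatrix}\cosh\lambda&\cosh\lambda+1\\\cosh\lambda-1&\cosh\lambda\end{pmatrix},\qquad T=\begin{pmatrix}\cosh\frac\tau2\coth\frac\lambda2&-\sinh\frac\tau2\\-\sinh\frac\tau2&\cosh\frac\tau2\tanh\frac\lambda2\end{pmatrix}.$$
We take $\lambda>0$ and $\tau=t+i\theta$. The group is obtained from the Fuchsian group $G(\lambda,t)$ by bending through $\theta$ along the geodesic $\gamma$ represented by $S$. The *$\lambda$-slice* is the component containing $\mathbb R$ of the set of $\tau$ for which $G(\lambda,\tau)$ is quasi-Fuchsian. A Dehn twist along $\gamma$ changes $\tau$ by $2\lambda$, so we may assume that $|t|\le\lambda$.

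**Theorem 5.1** *For $|t|\le\lambda$ put*
$$\theta_1(t)=\arctan\min\Bigl\{1,\ \frac{2\cosh\lambda\,\cosh(t/2)}{\sinh^2\lambda}\Bigr\}.$$
*If $|\theta|<\max\{\theta_0,\theta_1(t)\}$, then $t+i\theta$ lies in the $\lambda$-slice.*

The proof rests on the following estimate. Define $D>0$ by $\sinh(D/2)=\tan\theta_1(t)$.

**Lemma 5.2** *For the Fuchsian group $G(\lambda,t)$, every geodesic segment that meets three lifts of $\gamma$ has length at least $D$.*

**Proof** Consider three consecutive lifts met by the segment. We may assume that the middle one is the axis of $S$. Put $S'=T^{-1}ST$, and let $Y$ be the Nielsen region of $\langle S,S'\rangle$. The complementary regions of the lifts that adjoin the axis of $S$ are $Y$ and $T(Y)$. The two outer lifts are boundary lines of these regions, one of each.

The axes of $S$ and $S'$ have endpoints $\pm\coth(\lambda/2)$ and $\pm\tanh(\lambda/2)$, and $\pm1$ are parabolic fixed points of $\langle S,S'\rangle$. Change coordinates by
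$$z\mapsto\frac{\coth(\lambda/2)+z}{\coth(\lambda/2)-z}.$$
Then $S$ becomes $z\mapsto e^{2\lambda}z$. The translates of the axis of $S'$ under $\langle S\rangle$ have endpoints $e^{2j\lambda}\operatorname{sech}\lambda$ and $e^{2j\lambda}\cosh\lambda$, for $j\in\mathbb Z$. Call these the *near* lines of $Y$. They are at distance $L$ from the axis of $S$, where $\cosh(L/2)=\coth\lambda$. The feet of the common perpendiculars are spaced $2\lambda$ apart.

The points $e^{(2j+1)\lambda}$ are parabolic fixed points, so no boundary line of $Y$ cuts them off from $Y$. The endpoints $u<v$ of any other boundary line therefore lie between one of these points and the adjacent endpoint of a near line. This gives $v/u\le e^\lambda/\cosh\lambda<2$. The distance $d$ from such a line to the axis of $S$ satisfies
$$\cosh d=\frac{v+u}{v-u}>3.$$
Hence $\sinh(d/2)>1$, and so $d>D$.

Return to the original coordinates. The half turn $\iota(z)=-1/z$ conjugates $S$ to $S'^{-1}$ and preserves $Y$. So $T\iota$ is a half turn that preserves the axis of $S$ and carries $Y$ to $T(Y)$. The description above therefore applies to $T(Y)$ as well. By the definition of the twist, the feet for $T(Y)$ are displaced from those for $Y$ by $t$, modulo $2\lambda$ and up to sign.

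If either outer lift is not a near line, the segment is longer than $D$. Otherwise the two feet are a distance $x\ge|t|$ apart. The formula for a self-intersecting right-angled hexagon shows that the distance $d$ between the outer lifts satisfies $\cosh d=\cosh^2L+\sinh^2L\cosh x$. Equivalently,
$$\sinh(d/2)=\sinh L\,\cosh(x/2)\ \ge\ \frac{2\cosh\lambda\,\cosh(t/2)}{\sinh^2\lambda}.$$
Again $d\ge D$. $\square$

**Proof of Theorem 5.1** For $|\theta|<\theta_0$ the group is quasi-Fuchsian by Corollary 4.2. Suppose that $|\theta|<\theta_1(t)$. By Lemma 5.2, an open arc of length $D$ crosses at most two lifts of $\gamma$. Hence
$$\|\theta\gamma\|_D\le2|\theta|<2\theta_1(t)=\Theta(D),$$
and the group is quasi-Fuchsian by Theorem 4.1. In both cases the same holds along the vertical segment from $t$ to $t+i\theta$, so the point lies in the $\lambda$-slice. $\square$

**Remarks 5.3** (a) At $t=0$ we have $\operatorname{tr}T=2\cos(\theta/2)\coth\lambda$. As noted in [10], the group with $\theta=\theta_0$ is not quasi-Fuchsian, since $T$ is then parabolic. Every $L>0$ arises from some $\lambda$. So the strict inequality in Theorem 4.1 is sharp for every $L$, even among punctured torus groups.

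(b) Kabaya [8, Proposition 4.3] showed that $G(\lambda,\lambda+i\theta)$ is not quasi-Fuchsian when $\theta_2<\theta<\pi$, where $\cos\theta_2=\tanh^2\lambda-\operatorname{sech}\lambda$. As $\lambda\to\infty$,
$$\theta_0\sim4e^{-\lambda},\qquad\theta_1(\lambda)\sim2e^{-\lambda/2},\qquad\theta_2\sim2e^{-\lambda/2}.$$
Thus at the half twist Theorem 5.1 determines the height of the $\lambda$-slice asymptotically. This height exceeds $\theta_0$ by a factor asymptotic to $e^{\lambda/2}/2$.
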